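\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\T}{\mathcal T}

\begin{document}

\begin{frontmatter}

\title{On the size of semiovals contained in three concurrent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semioval is a nonempty set of points of $\PG(2,q)$ with exactly one tangent at each of its points. We consider the semiovals that lie on three concurrent lines, but not on two of them. We show that they all have $3(q-\sqrt q)-O(q^{3/8})$ points, whereas the known lower bound was about $3q/2$. We also prove the conjecture of Blokhuis, Kiss, Kov\'acs, Malni\v c, Maru\v si\v c and Ruff that the strong ones have exactly $3(q-\sqrt q)$ points. For even $q>8$ we show that all of them are strong, so that they exist if and only if $q$ is a square. The proofs rest on a study of the differences shared by three subsets of $\F_q$ whose pairwise sums are nearly direct.
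\end{abstract}

\begin{keyword}
semioval \sep Galois plane \sep factorization of abelian groups \sep additive energy
\MSC[2020] 51E21 \sep 05B25 \sep 11B30 \sep 20K01
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout the paper $q>4$ is a power of a prime $p$. A line of $\PG(2,q)$ is a \emph{tangent} to a set $S$ if it meets $S$ in exactly one point. A nonempty set $S$ is a \emph{semioval} if each of its points lies on exactly one tangent. Conics and unitals are the classical examples, and we refer to \cite{survey} for a survey. The semiovals contained in the sides of a triangle were classified by Kiss and Ruff \cite{KR}. Our subject is the other way of placing three lines. We say that a semioval lies \emph{on three concurrent lines} if it is contained in the union of three lines $\ell_1,\ell_2,\ell_3$ through a point $V$, but not in the union of two of them. The following is known about its size.

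\begin{theorem}[Blokhuis, Kiss, Kov\'acs, Malni\v c, Maru\v si\v c, Ruff \cite{six}]\label{thm:known}
A semioval $S$ on three concurrent lines satisfies $\tfrac32(q-1)\le |S|\le 3\lceil q-\sqrt q\,\rceil$. If $q$ is a square, there are examples with $3(q-\sqrt q)$ points.
\end{theorem}

These examples have an additional regularity, which was singled out in the same paper.

\begin{definition}\label{def:strong}
A semioval $S$ on three concurrent lines is \emph{strong} if all the points of $(\ell_1\cup\ell_2\cup\ell_3)\setminus(S\cup\{V\})$ lie on the same number of $2$-secants of $S$.
\end{definition}

The authors of \cite{six} classified the strong semiovals for $q=p$ and $q=p^2$ with $p$ odd. They conjectured that, whatever the exponent, strong semiovals occur only for square $q$ and with $3(q-\sqrt q)$ points; see also \cite{survey}. The corresponding questions for sets with several tangents at each point were taken up in \cite{CK}.

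Our main result shows that the upper bound in Theorem~\ref{thm:known} gives the first two terms of the size of \emph{every} semioval on three concurrent lines.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that every semioval $S$ on three concurrent lines of $\PG(2,q)$ satisfies
\[
3(q-\sqrt q)-c\,q^{3/8}\le |S|\le 3(q-\sqrt q).
\]
\end{theorem}

In two situations we remove the error term. The first one settles the conjecture.

\begin{theorem}\label{thm:strong}
If $S$ is a strong semioval of $\PG(2,q)$, then $q$ is a square and $|S|=3(q-\sqrt q)$.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $q>8$ be even. Then every semioval on three concurrent lines of $\PG(2,q)$ is strong. In particular, such semiovals exist if and only if $q$ is a square.
\end{theorem}

As in \cite{six}, we encode the points of $\ell_1,\ell_2,\ell_3$ outside $S\cup\{V\}$ by three subsets $A,B,C$ of the additive group of $\F_q$, each of cardinality $q-|S|/3$. This cardinality can be much larger than $\sqrt q$ only if the three sets have many differences in common. We examine these differences through the sets $A\cap(A-d)$, a familiar device in the study of additive energy \cite{KK,TV}. The main observation is that a parallelogram in $A$ forces one such subset of $B$ to be a reflection of one such subset of $C$. It follows that a difference can be very popular in two of the sets only if it lies in a subgroup of which $A$, $B$ and $C$ each contain a coset. A double counting identity then shows that these subgroups are small. All the arguments are elementary, except for one appeal to a theorem of Bauer and Bennett \cite{BB} in the proof of Theorem~\ref{thm:even}.

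The upper bound in Theorem~\ref{thm:main} is attained for every square $q$: one takes for $A,B,C$ three distinct one-dimensional subspaces of $\F_q$ over $\F_{\sqrt q}$. There are also small examples that are not strong. For $q=5$ one can take $A=B=C=\{0,\pm1\}$. For $q=8$ one can take
\[
A=\{0,x,y\},\qquad B=\{0,x,z\},\qquad C=\{0,x,x+y+z\},
\]
where $x,y,z$ is a basis over $\F_2$; so the hypothesis $q>8$ in Theorem~\ref{thm:even} is necessary. For odd non-square $q$ our results restrict the size, but they do not decide existence. We leave this as a question.

\begin{problem}
Let $q$ be odd and sufficiently large. Is every semioval on three concurrent lines of $\PG(2,q)$ strong?
\end{problem}

\section{The size of a semioval in odd characteristic}\label{sec:odd}

The goal of this section is Theorem~\ref{thm:main} for odd $p$. One ingredient, Lemma~\ref{lem:blackbox}, is used here without proof and is established in Section~\ref{sec:differences}. The parity of $p$ plays no role before Section~\ref{sec:key}. All implied constants are absolute.

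\subsection{Setup}\label{sec:setup}

Let $S$ be a semioval on the lines $\ell_1,\ell_2,\ell_3$ through $V$. We have $V\notin S$, for otherwise there would be at least $q-2$ tangents at $V$. We call \emph{holes} the points of the three lines outside $S\cup\{V\}$.

None of the $\ell_i$ is a tangent. Indeed, suppose that $S\cap\ell_1=\{P\}$. The lines joining a point of $S\cap\ell_2$ to the holes of $\ell_3$ are tangents, unless they pass through $P$. So $\ell_3$ has at most two holes, and likewise $\ell_2$. In particular $\ell_2$ contains at least three points of $S$, and since these have tangents, $\ell_3$ has a hole. The line joining this hole to $P$ is not a tangent, so it contains a point $R\in S\cap\ell_2$. As there is a tangent at $R$, the line $\ell_3$ has exactly two holes. But then a point of $S\cap\ell_2$ off the two lines joining $P$ to these holes has two tangents, which is absurd.

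Choose affine coordinates in which $\ell_i$ is the vertical line $x=x_i$. Three points $(x_i,y_i)$ are collinear if and only if $\sum c_iy_i=0$, where $c_1=x_2-x_3$, $c_2=x_3-x_1$ and $c_3=x_1-x_2$. We label the point $(x_i,y)$ by $c_iy$, and we let $A,B,C\subseteq\F_q$ be the sets of labels of the holes of $\ell_1,\ell_2,\ell_3$. Each has at most $q-2$ elements, and the uniqueness of tangents says the following.
\begin{itemize}
\item[(U)] Let $(X,Y,Z)$ be any ordering of $(A,B,C)$. For each $z\in\F_q\setminus Z$ there is exactly one pair $(x,y)\in X\times Y$ with $x+y+z=0$.
\end{itemize}
We will constantly use this consequence of (U): \emph{an element with two representations as a sum $x+y$, where $(x,y)\in X\times Y$, belongs to $-Z$.} From now on only the additive group of $\F_q$ matters. Every statement that we prove remains true when $A,B,C$ are permuted.

\begin{definition}
A \emph{triple} is an element $(\alpha,\beta,\gamma)\in A\times B\times C$ with $\alpha+\beta+\gamma=0$. We let $N$ be the number of triples, and $n(x)$ the number of triples through a given hole $x$. Here holes on different lines are regarded as distinct, even if their labels agree.
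\end{definition}

By (U) we have $N=|A||B|-(q-|C|)$. Comparing with the symmetric formulas we get $(|B|-1)(|A|-|C|)=0$ and its analogues. If one of the sets were a singleton, then so would be a second one, and the third would have at least $q-1$ elements. Hence the three sets have the same cardinality $a\ge2$. Setting $s:=a^2-q$, we obtain
\begin{equation}\label{eq:basic}
|S|=3(q-a)\qquad\text{and}\qquad N=a+s.
\end{equation}

\subsection{Differences and cores}\label{sec:prelim}

For $X\subseteq\F_q$ and $d\in\F_q$ we write $X_d:=\{x\in X: x+d\in X\}$. If $d\ne0$, $\alpha\in A_d$ and $\beta\in B_d$, then $\alpha+(\beta+d)=(\alpha+d)+\beta$. Therefore
\begin{equation}\label{eq:incl}
A_d+B_d+d\subseteq -C\qquad(d\neq0).
\end{equation}

\begin{lemma}\label{lem:h}
For every $d\in\F_q$ we have
\[
h(d):=\sum_{\alpha\in A_d}(n(\alpha)-1)=\sum_{\beta\in B_d}(n(\beta)-1)=\sum_{\gamma\in C_d}(n(\gamma)-1).
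\]
Moreover $\sum_{d\ne0}h(d)=(a-1)s$, and $s\ge0$.
\end{lemma}

\begin{proof}
We count the solutions of $\alpha'+\beta+\gamma=d$ in $A\times B\times C$. For a given $\alpha'$ there are $n(\alpha'-d)$ of them if $\alpha'-d\in A$, and exactly one otherwise. So the total is $a+\sum_{\alpha\in A_d}(n(\alpha)-1)$, and the first claim follows by symmetry. Each $\alpha\in A$ lies in $A_d$ for exactly $a-1$ nonzero $d$, whence $\sum_{d\ne0}h(d)=(a-1)(N-a)$. Finally, let $d\ne0$. If $B_d$ is empty then $h(d)=0$. Otherwise \eqref{eq:incl} gives $n(\alpha)\ge1$ for all $\alpha\in A_d$, so $h(d)\ge0$. Thus $s\ge0$.
\end{proof}

The inequality $s\ge0$ is the upper bound of Theorem~\ref{thm:main}. For the lower bound we need the following notion.

\begin{definition}
A nonzero subgroup $H$ of $\F_q$ is a \emph{core} if each of $A,B,C$ contains one coset of $H$ and meets every other coset in at most one element. We denote these three cosets by $A_H,B_H,C_H$.
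\end{definition}

If $H$ is a core and $0\ne d\in H$, then $A_d=A_H$. Hence distinct cores $H,H'$ satisfy $H\cap H'=\{0\}$ and $|A_H\cap A_{H'}|\le1$. Each element of $A_H+B_H$ has $|H|\ge2$ representations, so $A_H+B_H=-C_H$. Translating $A,B,C$ by three elements with sum zero preserves (U). So, given one core $H$, we may arrange that $A_H=B_H=C_H=H$. We then say that $H$ is \emph{centered}.

\begin{lemma}\label{lem:centered}
Let $H$ be a centered core. Then $|H|<a$, and no coset of $H$ other than $H$ meets two of the sets $A,B,C$.
\end{lemma}

\begin{proof}
If $A=B=C=H$, then (U) fails for every $z\notin H$. If $\alpha\in A\setminus H$ and $\beta\in B$ are congruent modulo $H$, then each element of $\alpha+H=H+\beta$ has two representations in $A+B$. So $C$ contains the second coset $-\alpha+H$, a contradiction.
\end{proof}

Outside the cores, common differences cannot be very popular.

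\begin{lemma}\label{lem:blackbox}
If $d\ne0$ lies in no core, then $|A_d||B_d|\le2a$.
\end{lemma}

We call a core \emph{big} if its order exceeds $4\sqrt a$.

\begin{lemma}\label{lem:big}
There are fewer than $\sqrt a/3$ big cores. For any $Y\subseteq A$, the orders of the big cores $H$ with $A_H\subseteq Y$ add up to at most $\frac{24}{23}|Y|$.
\end{lemma}

\begin{proof}
Consider $j\le\lceil\sqrt a/3\rceil$ big cores. Their cosets $A_H$ pairwise share at most one element, and $(j-1)/2<\sqrt a/6<|H|/24$. Hence these cosets cover at least
\[
\sum_H\Big(|H|-\frac{j-1}2\Big)\ge\frac{23}{24}\sum_H|H|
\]
elements. For $j=\lceil\sqrt a/3\rceil$ this would exceed $a$. Both claims follow.
\end{proof}

For $X\in\{A,B,C\}$ and $x\in X$, let $\eta(x)$ be the largest order of a core $H$ with $x\in X_H$, or $0$ if there is none. We put $w(x):=\max\{0,\,n(x)-\frac{24}{23}\eta(x)\}$, so that
\begin{equation}\label{eq:nw}
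n(x)\le\tfrac{24}{23}\,\eta(x)+w(x).
\end{equation}

\begin{lemma}\label{lem:w}
Summing over all holes, we have $\sum w(x)^2=O(a^{5/2})$ and $\sum w(x)=O(a^{7/4})$.
\end{lemma}

\begin{proof}
Let $\gamma\in C$ and $Y:=A\cap(-\gamma-B)$, so that $|Y|=n(\gamma)$. To an ordered pair $(\alpha,\alpha+d)$ of distinct elements of $Y$ we attach the pair $(\alpha,\beta)\in A_d\times B_d$, where $\beta=-\alpha-d-\gamma$. Note that $d,\alpha,\beta$ determine $\gamma$. If $d$ lies in a core $H$, then $\alpha\in A_H$ and $\beta\in B_H$, whence $\gamma\in C_H$ and $A_H\subseteq Y$. By Lemma~\ref{lem:big}, at most $\frac{24}{23}\eta(\gamma)n(\gamma)$ pairs have their difference in a big core. So at least $w(\gamma)(w(\gamma)-1)$ pairs do not, and
\[
\sum_{\gamma\in C}w(\gamma)(w(\gamma)-1)\le{\sum_d}'\,|A_d||B_d|,
\]
where $d$ runs over the nonzero elements lying in no big core. For such $d$ we have $|A_d||B_d|\le16a$, either by Lemma~\ref{lem:blackbox} or because $d$ lies in a core of order at most $4\sqrt a$. Therefore $|A_d||B_d|\le2\sqrt a\,(|A_d|+|B_d|)$, and the right-hand side is at most $4a^{5/2}$. Since $w^2\le 2w(w-1)+1$, the first estimate follows. The second follows from it by the Cauchy--Schwarz inequality.
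\end{proof}

\subsection{Bounding the order of a core}\label{sec:key}

\begin{proposition}\label{prop:core}
If $p$ is odd, every core has order $O(a^{3/4})$.
\end{proposition}

We argue by contradiction. Let $H$ be a core of the largest order $\eta$, and suppose that $\eta\ge Ka^{3/4}$ for a sufficiently large absolute constant $K$. The implied constants below do not depend on $K$. We assume that $H$ is centered.

A core of order $\eta$ will be called \emph{top}, and we let $m$ be the number of top cores. They are big, so $m<\sqrt a$. A hole $x$ is \emph{heavy} if $\eta(x)=\eta$. The orders of the cores are powers of $p\ge3$, so \eqref{eq:nw} gives
\begin{equation}\label{eq:light}
n(x)\le\tfrac{8}{23}\,\eta+w(x)\qquad\text{if $x$ is not heavy.}
\end{equation}

\begin{lemma}\label{lem:disjoint}
As $(H_1,H_2)$ runs over the ordered pairs of distinct top cores, the sets $B_{H_1}+C_{H_2}$ are pairwise disjoint.
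\end{lemma}

\begin{proof}
These sets are cosets of subgroups of order $\eta^2$. If $B_{H_1}+C_{H_2}$ meets $B_{H_3}+C_{H_4}$, then they share at least $\eta^4/q\ge K^4a$ elements, because $q\le a^2$. Suppose that $H_1\ne H_3$; the case $H_2\neq H_4$ is symmetric. At most $\eta$ common elements lie in $(B_{H_1}\cap B_{H_3})+C_{H_2}$. The others have two representations in $B+C$, so they lie in $-A$. Hence $K^4a\le \eta+a\le 2a$, which is false.
\end{proof}

Let $H^\circ$ be the set of the elements of $A_H=H$ that lie in $A_{H'}$ for no other top core $H'$. Then $|H^\circ|\ge\eta-\sqrt a$. Let $\T$ be the set of triples $(\alpha_0,\beta,\gamma)$ with $\alpha_0\in H^\circ$ and $\beta,\gamma\notin H$. Let $B^\circ$ and $C^\circ$ be the sets of their second and third coordinates. Since $\gamma$ is the only element of $C$ in $-\beta+H$, and vice versa, a triple of $\T$ is determined by either of these two coordinates.

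For $\alpha\in A\setminus H$ we let $\beta_\alpha$ and $\gamma_\alpha$ be the elements of $B$ and of $C$ in the coset $-\alpha+H$, when they exist. Terms that involve a nonexistent element are to be read as zero. The maps $\alpha\mapsto\beta_\alpha$ and $\alpha\mapsto\gamma_\alpha$ are injective where they are defined.

\begin{lemma}\label{lem:key}
For every $\alpha\in A\setminus H$ we have
\begin{equation}\label{eq:key}
0.99\,\eta^2\le\eta\,n(\beta_\alpha)+\sum n(\beta),
\end{equation}
where the sum is over the triples $(\alpha,\beta,\gamma)$ through $\alpha$ with $\beta\notin H$ and $\gamma\in C^\circ$. The same holds with $B$ and $C$ interchanged.
\end{lemma}

\begin{proof}
We estimate $\Sigma:=\sum_{\alpha_0\in H^\circ}h(\alpha-\alpha_0)$ in two ways, using Lemma~\ref{lem:h}.

First we use the set $A$. For $d=\alpha-\alpha_0$ we have $\alpha_0\in A_d$ and $n(\alpha_0)\ge\eta$. A negative term equals $-1$, and it comes from a pair $(\alpha',d)$ with $\alpha'\in A\setminus H$, $d\in\alpha+H$ and $\alpha'+d\in A$. For each $\alpha'$ there is at most one such $d$, unless $\alpha'\in-\alpha+H$; and this happens for at most one $\alpha'$. So there are at most $a+\eta\le2a$ negative terms, and
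\[
\Sigma\ge(\eta-\sqrt a)(\eta-1)-2a\ge0.99\,\eta^2 .
\]

Next we use the set $B$. The quantity $\Sigma$ is at most the sum of $n(\beta)$ over the pairs $(\beta,\alpha_0)\in B\times H^\circ$ such that $\beta':=\beta+\alpha-\alpha_0$ lies in $B$. In such a pair $\beta\notin H$, by Lemma~\ref{lem:centered}. If $\beta'\in H$ then $\beta=\beta_\alpha$, and these pairs contribute at most $\eta\,n(\beta_\alpha)$. If $\beta'\notin H$, then $\beta'$ is the only element of $B$ in its coset, so $\beta$ determines $\alpha_0$. Moreover $\alpha+\beta=\alpha_0+\beta'$, so $\gamma:=-\alpha-\beta$ lies in $C$ and $(\alpha_0,\beta',\gamma)\in\T$. Thus $\gamma\in C^\circ$, as required.
\end{proof}

For $\alpha\in A\setminus H$ let $t(\alpha)$ be the number of triples $(\alpha,\beta,\gamma)$ with $\beta\in B^\circ$ or $\gamma\in C^\circ$.

\begin{lemma}\label{lem:most}
All but $O(a/K)$ elements $\alpha\in A\setminus H$ satisfy $t(\alpha)\ge\eta/2$. All but $O(a/K)$ holes are heavy.
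\end{lemma}

\begin{proof}
The holes $\beta_\alpha$ and $\gamma_\alpha$ cannot both exist and be heavy. Otherwise there would be top cores $H_1,H_2\ne H$ with $-\alpha\in(B_{H_1}+C_H)\cap(B_H+C_{H_2})$, against Lemma~\ref{lem:disjoint}. We apply the version of Lemma~\ref{lem:key} for which the relevant hole is missing or not heavy. By \eqref{eq:nw} and \eqref{eq:light} we get
\[
0.99\,\eta^2\le\tfrac8{23}\,\eta^2+\tfrac{24}{23}\,\eta\,t(\alpha)+E(\alpha),
\]
where
\[
E(\alpha):=\eta\,w(\beta_\alpha)+\eta\,w(\gamma_\alpha)+\sum_{\text{triples }(\alpha,\beta,\gamma)}\big(w(\beta)+w(\gamma)\big).
\]
Hence $t(\alpha)<\eta/2$ implies $E(\alpha)>\eta^2/10$. On the other hand, by \eqref{eq:nw} and Lemma~\ref{lem:w},
\[
\sum_{\alpha\in A\setminus H} E(\alpha)\le\sum_x\big(\eta+n(x)\big)w(x)=O(\eta a^{7/4}+a^{5/2})=O(\eta^2a/K),
\]
where $x$ runs over all holes. This proves the first claim.

If $t(\alpha)\ge\eta/2$ and $\alpha$ is not heavy, then $w(\alpha)\ge\eta/7$ by \eqref{eq:light}. By Lemma~\ref{lem:w} there are $O(a/K)$ such $\alpha$. So the second claim holds for $A$, and by symmetry for $B$ and $C$.
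\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By Lemma~\ref{lem:most}, all but $O(a/K)$ triples $(\alpha_0,\beta,\gamma)\in\T$ have $\beta\in B_{H_1}$ and $\gamma\in C_{H_2}$ for some top cores $H_1,H_2\ne H$. We have $H_1\ne H_2$, since otherwise $\alpha_0\in A_{H_1}$. By Lemma~\ref{lem:disjoint} the element $\alpha_0$ determines $(H_1,H_2)$. It then determines $(\beta,\gamma)$, because $H_1\cap H_2=\{0\}$. Therefore $|\T|\le\eta+O(a/K)$. Using Lemma~\ref{lem:most} again, together with \eqref{eq:nw} and Lemma~\ref{lem:w}, we obtain
\begin{align*}
\frac\eta2\big(a-\eta-O(a/K)\big)&\le\sum_{\alpha\in A\setminus H} t(\alpha)\le\sum_{\beta\in B^\circ}n(\beta)+\sum_{\gamma\in C^\circ}n(\gamma)\\
&\le\tfrac{48}{23}\,\eta^2+O(\eta a/K).
\end{align*}
For large $K$ this gives $a\le6\eta$, and so $m\le6$ by Lemma~\ref{lem:big}. The set $A$ has $m\eta-O(1)$ heavy elements, whence
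\begin{equation}\label{eq:am}
a=\big(m+O(1/K)\big)\eta .
\end{equation}

Suppose that $m=1$, so that $b:=a-\eta=O(\eta/K)$. An element of $B\setminus H$ lies in at most $b$ triples with first coordinate outside $H$, and in at most one with first coordinate in $H$. By Lemma~\ref{lem:centered} there is some $\alpha\in A\setminus H$, and \eqref{eq:key} yields $0.99\,\eta^2\le(\eta+b)(b+1)$. This fails for large $K$.

Suppose now that $2\le m\le6$. Each top core $H'$ provides $\eta^2$ triples in $A_{H'}\times B_{H'}\times C_{H'}$, and two cores have at most one of these triples in common. Together with \eqref{eq:nw} and Lemma~\ref{lem:w} this gives
\[
m\eta^2-O(1)\le N\le\tfrac{24}{23}\,\eta a+O(\eta a/K).
\]
Since $q=a^2+a-N$, we deduce from \eqref{eq:am} that
\[
\Big|\frac q{\eta^2}-m(m-1)\Big|\le\frac m{23}+O(1/K)<\frac12 .
\]
In particular $q/\eta^2>1$. Being a power of $p$, it is then an odd integer, whereas $m(m-1)$ is even. This is the desired contradiction.
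\end{proof}

We can now conclude for odd $p$. Summing \eqref{eq:nw} over $A$ and using Lemma~\ref{lem:w} and Proposition~\ref{prop:core}, we find
\[
0\le a^2-q\le N=O(a^{7/4}).
\]
It follows that $a=O(\sqrt q)$ and that $a-\sqrt q\le(a^2-q)/a=O(q^{3/8})$. By \eqref{eq:basic} this is the assertion of Theorem~\ref{thm:main}.

\section{Common differences}\label{sec:differences}

Here we prove Lemma~\ref{lem:blackbox}. The arguments use only (U), and they are valid in every characteristic.

\subsection{Parallelograms}

\begin{proposition}\label{prop:par}
Let $d,e\ne0$ and suppose that $\alpha,\ \alpha+e\in A_d$. Then
\[
C_e=-(\alpha+d+e)-B_d .
\]
\end{proposition}

\begin{proof}
Let $\beta\in B_d$. By \eqref{eq:incl} both $-(\alpha+e+\beta+d)$ and $-(\alpha+\beta+d)$ lie in $C$, so the former lies in $C_e$. This proves one inclusion. The hypothesis can also be written as $\alpha,\ \alpha+d\in A_e$. So we may exchange $(B,d)$ with $(C,e)$, which gives the other inclusion.
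\end{proof}

\subsection{Cosets}

\begin{proposition}\label{prop:coset}
Let $L$ be a nonzero subgroup of $\F_q$. Suppose that $B$ contains a coset of $L$ and that two distinct elements of $A$ are congruent modulo $L$. Then $L$ is contained in a core.
\end{proposition}

\begin{proof}
Let $\beta+L\subseteq B$, and let $\alpha\ne\alpha'$ be congruent elements of $A$. Each element of $\alpha+\beta+L$ has two representations in $A+B$, so $-\alpha-\beta+L\subseteq C$. Then each element of $-\alpha+L$ has at least $|L|$ representations in $B+C$, so
\begin{equation}\label{eq:fill}
\alpha+L\subseteq A.
\end{equation}

Let $A^*,B^*,C^*$ be the unions of the cosets of $L$ contained in $A,B,C$ respectively. We have just seen that they are nonempty. By (U) we have $A^*+B^*\subseteq-C^*$ and the two symmetric inclusions. So the three sets have the same cardinality, and $A^*+\beta^*=-C^*$ for every $\beta^*\in B^*$. Hence $B^*$ lies in one coset of the stabilizer $H\supseteq L$ of $A^*$, and $|B^*|\le|H|\le|A^*|$. It follows that $A^*,B^*,C^*$ are cosets of $H$.

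Finally, suppose that two distinct elements of $A$ are congruent modulo $H$. By \eqref{eq:fill}, with $H$ in place of $L$, their coset is contained in $A$, so it is $A^*$. The same holds for $B$ and $C$. Thus $H$ is a core.
\end{proof}

\subsection{Differences outside the cores}

\begin{proof}[Proof of Lemma~\ref{lem:blackbox}]
We may assume that $A_d$ and $B_d$ are nonempty. We first claim that for each $e\ne0$ there is at most one $\alpha$ with $\alpha,\ \alpha+e\in A_d$. If there were two, say $\alpha$ and $\alpha'$, then Proposition~\ref{prop:par} would give $\alpha+B_d=\alpha'+B_d$. So $B_d$ would be a union of cosets of the subgroup $L$ generated by $\alpha-\alpha'$, and by Proposition~\ref{prop:coset} there would be a core $H\supseteq L$. For $\beta\in B_d$, the subsets $\beta+L$ and $\beta+d+L$ of $B$ would both lie in $B_H$. This would give $d\in H$, against the hypothesis.

By \eqref{eq:incl} we have $|A_d+B_d|\le a$. So it suffices to show that no element has more than two representations in $A_d+B_d$. Suppose that $\alpha+\beta=\alpha'+\beta'$, with $\alpha\neq\alpha'$ in $A_d$ and $\beta,\beta'$ in $B_d$. Put $e:=\alpha'-\alpha=\beta-\beta'$. We apply Proposition~\ref{prop:par} once to $A$ and once to $B$, and we get
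\[
-(\alpha+d+e)-B_d=C_e=-(\beta'+d+e)-A_d .
\]
Hence $B_d$ is a translate of $A_d$. By the claim, a sum of two elements of $A_d$ determines its summands up to their order, and the lemma follows.
\end{proof}

\section{Even characteristic}\label{sec:even}

When $p=2$, any two elements form a coset of a subgroup, and this makes the configuration much more rigid.

\begin{proposition}\label{prop:even}
Let $q$ be even. Then either $n(x)=1$ for every hole $x$, or $1\le s<q^{1/4}$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:coset} with $L=\{0,d\}$. It shows that any $d\neq0$ for which two of $A_d,B_d,C_d$ are nonempty lies in a core. In particular $h(d)=0$ if $d\ne0$ lies in no core. Moreover, a hole with $n(x)\ge2$ lies in the distinguished coset of some core. Indeed, two triples $(\alpha,\beta,\gamma)$ and $(\alpha,\beta',\gamma')$ give a difference $\beta-\beta'=\gamma'-\gamma$ in a core $H$. Then $\beta\in B_H$ and $\gamma\in C_H$, so $\alpha\in A_H$.

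If there is no core, it follows that $n(x)\le1$ for every hole. Since $N\ge a$, we are in the first case. So we assume that cores exist.

Let $H$ be a centered core. If one coordinate of a triple lies in $H$, then the other two are congruent modulo $H$, because $p=2$. By Lemma~\ref{lem:centered} they lie in $H$ too. Consequently $n(\alpha)=|H|$ for $\alpha\in A_H$, and the cosets $A_H$ of distinct cores are disjoint. In particular $h(d)=|H|(|H|-1)$ for $0\ne d\in H$. Summing over all cores and using Lemma~\ref{lem:h}, we get
\begin{equation}\label{eq:even}
\sum_H|H|^2\le N=a+s\qquad\text{and}\qquad\sum_H|H|(|H|-1)^2=(a-1)s .
\end{equation}
The second relation shows that $s\ge1$.

Now let $H$ be a centered core of the largest order $\eta$, and fix $\alpha\in A\setminus H$. Let $d\in\alpha+H$. The set $A_d$ contains both $\alpha$ and the element $\alpha+d$ of $H$, so it is not the distinguished coset of any core. Thus $d$ lies in no core and $h(d)=0$. Since $n(\alpha+d)=\eta$, the set $A_d$ contains at least $\eta-1$ elements $\alpha'$ with $n(\alpha')=0$. At least $\eta-2$ of them lie in $A\setminus(H\cup\{\alpha\})$. An element $\alpha'$ of this last set belongs to $A_d$ for at most one $d\in\alpha+H$, because $\alpha'+\alpha+H\ne H$. Hence $\eta(\eta-2)\le a-\eta-1$, that is,
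\begin{equation}\label{eq:eta}
a\ge\eta^2-\eta+1 .
\end{equation}

Put $\theta:=(\eta-1)^2/\eta$. From \eqref{eq:even} we get $(a-1)s\le\theta(a+s)$, so $s\le\theta a/(a-1-\theta)$. This bound decreases as $a$ grows, and it equals $\eta-1$ at $a=\eta^2-\eta+1$. Therefore $s\le\eta-1$. Then \eqref{eq:eta} gives $a\ge s^2+s+1$, and so $q=a^2-s>s^4$.
\end{proof}

\section{Completing the proofs of the theorems}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case of odd $q$ was treated in Section~\ref{sec:odd}. For even $q$, Proposition~\ref{prop:even} gives $0\le a^2-q<q^{1/4}$, so $0\le a-\sqrt q<1$.
\end{proof}

Among the lines not through $V$, the $2$-secants through a hole $\gamma\in C$ correspond to the solutions of $x+y+\gamma=0$ with $x\notin A$ and $y\notin B$. There are $q-2a+n(\gamma)$ of them. Since $\ell_1,\ell_2,\ell_3$ contain equally many points of $S$, we see that $S$ is strong if and only if $n(x)$ takes the same value on all holes.

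\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $k$ be the common value of $n(x)$. By \eqref{eq:basic} we have
\[
s=a(k-1)\qquad\text{and}\qquad q=a(a+1-k).
\]
We know that $s\ge0$, and we have to show that $k=1$. Suppose that $k\ge2$. Then $s\ge a\ge\sqrt q$, so $p$ is odd by Proposition~\ref{prop:even}. Both $a$ and $a+1-k$ are powers of $p$, and the second is the smaller one. Hence $a+1-k\le a/3$, that is,
\begin{equation}\label{eq:k}
3k\ge2a+3 .
\end{equation}

Let $d\ne0$ and $\alpha\in A_d$. Each of $\alpha$ and $\alpha+d$ lies in a triple with exactly $k$ elements of $C$, so at least $2k-a$ elements $\gamma\in C$ occur for both. For these we have $-\alpha-d-\gamma\in B_d$. Thus $A_d\ne\emptyset$ implies $|B_d|\ge2k-a>0$. By symmetry $B_d\ne\emptyset$ implies $A_d\ne\emptyset$. So $|B_d|\ge2k-a$ whenever $B_d$ is nonempty. In other words, two translates of $-B$ that meet have at least $2k-a$ common elements.

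Choose $z\notin C$. By (U) the set $-z-B$ contains exactly one element $\alpha$ of $A$. Choose a triple $(\alpha,\beta,\gamma)$. Then $-\gamma-B$ contains $\alpha$ as well, and it has exactly $a-k$ elements outside $A$. Therefore
\[
2k-a\le|(-z-B)\cap(-\gamma-B)|\le1+(a-k),
\]
which contradicts \eqref{eq:k}.
\end{proof}

Thus the strong semiovals correspond exactly to the triples of sets for which $\F_q=A\oplus B=B\oplus C=C\oplus A$.

For the last theorem we use the following case of \cite[Corollary~1.7]{BB}: if $x$ and $r>1$ are integers with $x^2\ne2^r$ and $r\notin\{3,15\}$, then $|x^2-2^r|>2^{0.26\,r}$.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $q=2^r>8$ and suppose that $S$ is not strong. By Proposition~\ref{prop:even} we have $0<a^2-2^r<2^{r/4}$, so $r=15$ by the result just quoted. But the least square above $2^{15}$ is $182^2=2^{15}+356$, and $356>2^{15/4}$. Hence $S$ is strong. The last assertion follows from Theorem~\ref{thm:strong} and from the examples in Section~\ref{sec:intro}.
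\end{proof}

\end{document}
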